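\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb S^1}
\newcommand{\gX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Iso}{Iso}

\title{Inverse resonance scattering for Jacobi operators\\
by the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Korotyaev parametrized the finitely supported perturbations of the free
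Jacobi operator on $\Z$ in two ways: by the numerator of the reflection
coefficient together with the bound states, and by the polynomial of bound
states and resonances together with a sequence of signs. We give a short proof
of both theorems that uses no inverse scattering theory. The coefficients are
removed one site at a time, and the minimum principle for harmonic functions
shows that each step is possible. The proof covers supports of every length.
We also correct two conditions in the definitions of the classes of data.
\end{abstract}

\section{Introduction}

Let $J$ be the Jacobi operator on $\ell^2(\Z)$,
\[
(Jy)_n=a_{n-1}y_{n-1}+a_ny_{n+1}+b_ny_n,\qquad a_n>0,\quad b_n\in\R,
\]
and encode its coefficients by $q_{2n-1}=b_n$, $q_{2n}=1-a_n$. Let $\gX$ be
the set of all such $q$ with finite support contained in $\N=\{1,2,\dots\}$.
Throughout we fix $p\in\N$ and $\nu,\tau\in\{0,1\}$ with
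\[
m=2p-1-\tau-\nu\ge0 .
\]
The class $\gX_\nu^\tau\subset\gX$ consists of the $q$ whose first nonzero
entry is $q_{1+\nu}$ and whose last nonzero entry is $q_{2p-\tau}$.

Write $\D=\{|z|<1\}$, $\T=\{|z|=1\}$, $\lambda=\lambda(z)=z+z^{-1}$,
$\eta=z-z^{-1}$ and $\wt f(z)=f(z^{-1})$. A polynomial is called real if its
coefficients are real. The Jost solutions $\psi^\pm$ of $J\psi=\lambda\psi$
are fixed by $\psi_n^\pm=z^{\pm n}$ for large $\pm n$. With the Wronskian
$\{x,y\}=a_n(x_ny_{n+1}-y_nx_{n+1})$, put
\[
w=z\{\psi^+,\psi^-\},\qquad s=z^{-2}\{\psi^+,\wt\psi^-\}.
\]
The transmission coefficient is $(1-z^2)/w$ and the left reflection
coefficient is $-z^3s/w$. For $q\in\gX$ we have $a_0=1$, $\psi_0^-=1$ and
$\psi_1^-=z^{-1}$, so that
\begin{equation}\label{ws}
w=u-zv,\qquad z^2s=zu-v,\qquad\text{where}\quad u=\psi_0^+,\quad v=\psi_1^+ .
\end{equation}
We shall see that $w$ and $s$ are real polynomials. The zeros of $w$ in $\D$
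are the bound states, and its other zeros are the resonances. The bound states
turn out to be real, simple and nonzero. We list them as
$E_N=(z_j)_{j\in\Z_N}$, where $\Z_N=\{n_-,\dots,-1,1,\dots,n_+\}$,
$\pm n_\pm\ge0$, $N=n_+-n_-$ and
\begin{equation}\label{order}
-1<z_{n_-}<\dots<z_{-1}<0<z_1<\dots<z_{n_+}<1 .
\end{equation}

Our purpose is to give an elementary proof of the two main results of
Korotyaev \cite[Theorems 1.1 and 1.3]{K}. The first one describes the data
$(s,E_N)$.

\medskip\noindent{\bf Definition S.} {\it The class $\cS_\nu^\tau$ consists of
the pairs $(f,K)$ in which $f$ is a real polynomial of the form
\begin{equation}\label{form}
f=Cz^\nu\prod_{n=1}^m(z-\zeta_n),\qquad C\ne0,\quad \zeta_n\ne0,
\end{equation}
and $K=(z_j)_{j\in\Z_N}$, $N\ge0$, is a sequence of some of the zeros of
$f\wt f-\eta^2$, which satisfies \eqref{order} and
\begin{equation}\label{signs}
(-1)^jz_jf(z_j)>0\quad(j\in\Z_N),\qquad \pm(-1)^{n_\pm}f(\pm1)\ge0 .
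\end{equation}}

\begin{theorem}\label{T1}
The map $q\mapsto(s,E_N)$ is a bijection of $\gX_\nu^\tau$ onto
$\cS_\nu^\tau$.
\end{theorem}

\noindent{\bf Remark.} 1) In \cite{K} it is assumed that $m\ge3$. We do not
need this.

2) The last condition in \eqref{signs} is printed in \cite{K} without the
factor $\pm$. At $z=-1$ that sign is wrong; see Example 1 in Section 3. The
inequality $(-1)^jz_jf(z_j^{-1})>0$, also listed in \cite{K}, follows from
\eqref{signs}, because $f(z_j)f(z_j^{-1})=\eta^2(z_j)>0$.

\medskip
The second result describes $w$. Given \eqref{order}, call the open interval
between two neighbouring points $z_j$ of the same sign a \emph{gap}. Put
$x_\pm=z_{\pm1}$, $\kappa_\pm=1$ if $n_\pm\ne0$, and $x_\pm=\pm1$,
$\kappa_\pm=0$ if $n_\pm=0$.

\medskip\noindent{\bf Definition W.} {\it The class $\cW_\nu^\tau$ consists of
the real polynomials $w$ with the following properties, where
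$F=w\wt w+\eta^2$.

\noindent{\rm i)} $w(0)>0$, $|w|\ge|\eta|$ on $\T$, and $F$ has degree $m$ as
a polynomial in $\lambda$. (For $m\ge3$ the last condition means $\deg w=m$.)

\noindent{\rm ii)} The zeros of $w$ in $\D$ are real and simple. They are
listed as in \eqref{order}.

\noindent{\rm iii)} $F$ has a zero in every gap. If $\nu+\kappa_++\kappa_-$ is
even, then $F$ also has a zero in $[x_-,x_+]\setminus\{0\}$.}

\medskip
Both results are obtained from the following description of the pair $(w,s)$.

\begin{proposition}\label{P}
The map $q\mapsto(w,s)$ is a bijection of $\gX$ onto the set of pairs of real
polynomials such that
\begin{gather}
w\wt w+\eta^2=s\wt s,\label{A1}\\
w(0)>0,\qquad s(\pm1)=\pm w(\pm1),\label{A2}\\
\text{every zero $x$ of $w$ in $\D$ is real and satisfies } w'(x)s(x)>0 .
\label{A3}
\end{gather}
Moreover, $q\in\gX_\nu^\tau$ if and only if $s$ has the form \eqref{form}.
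\end{proposition}

The iso-resonance set of $q\in\gX_\nu^\tau$ is
$\Iso(q)=\{r\in\gX_\nu^\tau: w(\cdot,r)=w(\cdot,q)\}$. To label its elements,
let $w$ satisfy i) and ii), and write
\[
F=c\prod_{n=1}^m\bigl(\lambda(z)-\lambda(t_n)\bigr).
\]
Here each $t_n$ lies in $\D\setminus\{0\}$ or on the closed upper semicircle,
and the $t_n$ are ordered by modulus and then by argument in $[0,2\pi)$.
Consider the sequences $\sigma=(\sigma_n)_0^m\in\{\pm1\}^{m+1}$ and the
polynomials
\[
f_\sigma=\sigma_0Cz^\nu\prod_{n=1}^m(z-t_n^{\sigma_n}),\qquad C>0 .
\]
So that no polynomial is counted twice, we always require, for $n\ge1$, that
$\sigma_n=1$ if $t_n=\pm1$ and that $\sigma_n\ge\sigma_{n+1}$ if
$t_n=t_{n+1}$. Note that
\[
(z-\zeta)(z^{-1}-\zeta)=-\zeta\bigl(\lambda(z)-\lambda(\zeta)\bigr).
\]
Hence, if $f_\sigma$ is real, then $f_\sigma\wt f_\sigma$ is a constant
multiple of $F$. Both are nonnegative on $\T$, so we can fix $C$ by
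$f_\sigma\wt f_\sigma=F$. By the same identity, every real solution of
$f\wt f=F$ of the form \eqref{form} equals $f_\sigma$ for exactly one
$\sigma$. In particular, $s=f_\sigma$ defines $\sigma=\sigma(q)$ for
$q\in\gX_\nu^\tau$. With $E_N$ the zeros of $w$ in $\D$, put
\[
\Xi_w=\{\sigma: (f_\sigma,E_N)\in\cS_\nu^\tau\}
=\{\sigma: f_\sigma\text{ is real and satisfies \eqref{signs}}\}.
\]

\begin{theorem}\label{T2}
{\rm i)} The map $q\mapsto(w,\sigma)$ is a bijection of $\gX_\nu^\tau$ onto
the set $\{(w,\sigma): w\in\cW_\nu^\tau,\ \sigma\in\Xi_w\}$, and
$\Xi_w\ne\emptyset$ for every $w\in\cW_\nu^\tau$.

{\rm ii)} For $q\in\gX_\nu^\tau$ and $w=w(\cdot,q)$, the map
$r\mapsto\sigma(r)$ is a bijection of $\Iso(q)$ onto $\Xi_w$.
\end{theorem}

\noindent{\bf Remark.} 1) Definition W in \cite{K} asks for an even number
$\ge2$ of zeros of $F$ in $(z_{-1},z_1)$. This fails in Example 1, and the
second sentence of iii) replaces it. The other zero counts required in
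\cite{K} hold for all $w\in\cW_\nu^\tau$; see the remark after
Lemma~\ref{range}.

2) The normalization of $\sigma$ is implicit in \cite{K}. The assertion
$\Xi_w\ne\emptyset$ is not part of the theorem there. It shows that
$\cW_\nu^\tau$ is exactly the range of $q\mapsto w$.

\medskip
The proof in \cite{K} computes reflection coefficients and norming constants
from the data, applies the inverse scattering theorem for perturbations with
finite first moment \cite[Chapter 10]{Te}, and finds the support from the
Marchenko equation. Iantchenko and Korotyaev \cite{IK} use inverse scattering
in the same way for a periodic background. Uniqueness and stability on $\Z$
were studied by Bledsoe \cite{B}. Both of these papers use the linear relation
\eqref{ws} between the scattering data and the Jost solution.

The closest earlier arguments concern the half-lattice. There Damanik and
Simon \cite{DS} (see also \cite{DKS}) characterized finitely supported
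perturbations by following the Jost function and the Weyl function as the
first row and column of the matrix are removed. For related results see
\cite{GC,GI,Ko}. Korotyaev and Leonova \cite{KL} avoid the Marchenko equation
on the half-lattice: they use finite Jacobi matrices when there are no bound
states, and then add bound states by induction. Layer stripping of polynomial
scattering data is also standard in nonlinear Fourier analysis \cite{TT}.

Our recursion \eqref{step} is the one used in \cite{DS}. The form $[f,g]$
below is the classical Bezoutian, and Lemma~\ref{min} is a version for the
disc of the familiar link between interlacing zeros and Herglotz functions.
What we add is the observation that this one lemma does all the work on $\Z$.
It converts the sign conditions at the zeros of $w$ into a positivity property
of $(u,v)$, and it carries this property through the recursion. Bound states
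and zeros at $\pm1$ then need no separate treatment. Apart from the minimum
principle, the only theorem we quote is the Fej\'er--Riesz theorem.

\section{Proof of the main theorems}

For real polynomials $f,g$ define
\[
[f,g](z)=\frac{g(z)f(\bar z)-f(z)g(\bar z)}{z-\bar z}
=\frac{\Im\bigl(g(z)\overline{f(z)}\bigr)}{\Im z}.
\]
This is a real-valued polynomial in $z$ and $\bar z$, so it is continuous on
$\C$. It is invariant under $z\mapsto\bar z$, equals $fg'-f'g$ on $\R$, and
vanishes at the nonreal zeros of $f$. The form is bilinear and antisymmetric,
and
\begin{equation}\label{rules}
[1,z]=1,\qquad [hf,hg]=|h|^2[f,g]\quad\text{for real polynomials }h .
\end{equation}

\begin{lemma}\label{min}
Let $[f,g]>0$ on $\T$. If $[f,g]>0$ at all zeros of $f$ in $\D$, or at all
zeros of $g$ in $\D$, then $[f,g]>0$ everywhere in $\D$.
\end{lemma}

\begin{proof}
Since $[f,g]=[g,-f]$, it suffices to treat the zeros of $f$. Those in $\D$ are
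real, so $h=g/f$ is analytic in $\D_+=\D\cap\{\Im z>0\}$, and there
\[
\Im h=[f,g]\,\frac{\Im z}{|f|^2}.
\]
Let $\zeta\in\partial\D_+$. If $|\zeta|=1$ or $f(\zeta)=0$, then
$[f,g](\zeta)>0$, so $\Im h>0$ in $\D_+$ near $\zeta$. Otherwise $\zeta$ is
real and $\Im h(z)\to0$ as $z\to\zeta$. By the minimum principle $\Im h>0$ in
$\D_+$. Thus $[f,g]>0$ in $\D\setminus\R$.

It remains to consider $x\in(-1,1)$ with $f(x)\ne0$. We have
$h(z)-h(x)\sim c(z-x)^k$ as $z\to x$, with $c\in\R\setminus\{0\}$ and $k\ge1$.
Since $\Im h>0$ in $\D_+$, we get $c\sin k\theta\ge0$ for $0<\theta<\pi$.
Hence $k=1$ and $c>0$, and $[f,g](x)=cf(x)^2>0$.
\end{proof}

Let $\cH$ be the set of pairs $(u,v)$ of real polynomials such that
\begin{gather}
v(0)=0,\qquad v'(0)=u(0)>0,\label{H1}\\
[u,v]=1\ \text{ on }\T,\qquad [u,v]>0\ \text{ in }\D .\label{H2}
\end{gather}
The first condition in \eqref{H2} is equivalent to the identity
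$v\wt u-u\wt v=\eta$. As $z\to\infty$ we have $\wt u\to u(0)\ne0$ and
$\wt v=O(z^{-1})$, so this identity gives
\begin{equation}\label{deg}
\deg v\le\max\{1,\deg u-1\}\qquad\text{for }(u,v)\in\cH .
\end{equation}

\begin{lemma}\label{strip}
The map $q\mapsto(u,v)=(\psi_0^+,\psi_1^+)$ is a bijection of $\gX$ onto
$\cH$.
\end{lemma}

\begin{proof}
For $q\in\gX$ define $\hat q\in\gX$ by $\hat q_n=q_{n+2}$, $n\ge1$. Let
$\hat\psi^+$ and $(\hat u,\hat v)$ correspond to $\hat q$, and put $a=a_1$,
$b=b_1$. Then $\psi_n^+=z\hat\psi^+_{n-1}$ for $n\ge2$. The equation
$J\psi^+=\lambda\psi^+$ at $n=2$ and $n=1$ gives $av=z\hat u$ and
$u=(\lambda-b)v-az\hat v$, that is,
\begin{equation}\label{step}
v=zf,\qquad u=(1-bz+z^2)f-zg,\qquad\text{where}\quad
f=\hat u/a,\quad g=a\hat v .
\end{equation}
By \eqref{rules}, the first two relations in \eqref{step} imply
\begin{equation}\label{CD}
[u,v]=(1-|z|^2)|f|^2+|z|^2[f,g].
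\end{equation}

We claim that \eqref{step} defines a bijection
$(a,b,(\hat u,\hat v))\mapsto(u,v)$ of $(0,\infty)\times\R\times\cH$ onto
$\cH$. If $(\hat u,\hat v)\in\cH$, then \eqref{H1} is clear, and \eqref{H2}
follows from \eqref{CD}, since $[f,g]=[\hat u,\hat v]$ and $f(0)>0$.

Conversely, let $(u,v)\in\cH$. We must take
\begin{equation}\label{back}
f=\frac vz,\qquad g=\frac{f-u}{z}+(z-b)f .
\end{equation}
These are polynomials by \eqref{H1}, $f(0)>0$, and exactly one real $b$ gives
$g(0)=0$. By \eqref{CD}, we have $[f,g]=1$ on $\T$ and $[f,g]>0$ at the zeros
of $f$ in $\D$. Lemma~\ref{min} shows that $[f,g]>0$ in $\D$. In particular
$f(0)g'(0)=[f,g](0)>0$. The pair $(\hat u,\hat v)=(af,g/a)$ satisfies
\eqref{H2} for every $a>0$, and it satisfies \eqref{H1} exactly when
$a^2=g'(0)/f(0)$. This proves the claim.

For $q=0$ we have $(u,v)=(1,z)\in\cH$. By the claim and induction on the last
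index of the support, $(u,v)\in\cH$ for all $q\in\gX$. Also $(u,v)$ determines
$a_1$, $b_1$ and $(\hat u,\hat v)$, and so, on repeating the step, all of $q$.

We prove surjectivity by induction on $\deg u$. If $u$ is constant, then
$v=uz$ by \eqref{H1} and \eqref{deg}, and $u^2=[u,v]=1$. So $(u,v)=(1,z)$,
which comes from $q=0$. If $\deg u\ge1$, then $\deg\hat u=\deg v-1<\deg u$ by
\eqref{deg}. Hence $(\hat u,\hat v)$ comes from some $\hat q\in\gX$, and
$(u,v)$ comes from $q=(b,1-a,\hat q_1,\hat q_2,\dots)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
The substitution \eqref{ws} has the inverse
\begin{equation}\label{inv}
v=\frac{z(w-zs)}{1-z^2},\qquad u=w+zv .
\end{equation}
It is therefore a bijection between the pairs of real polynomials $(u,v)$
satisfying \eqref{H1} and the pairs of real polynomials $(w,s)$ satisfying
\eqref{A2}. For such pairs, expansion and \eqref{rules} give
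\[
w\wt w-s\wt s=-\eta\,(v\wt u-u\wt v),\qquad [w,v]=[u,v]+|v|^2 .
\]
By the first identity, \eqref{A1} holds if and only if $[u,v]=1$ on $\T$.
Assume this. Then $[w,v]>0$ on $\T$.

At a nonreal zero of $w$ we have $[w,v]=0$. At a zero $x\in(-1,1)$ we have
$x\ne0$ and, by \eqref{inv},
\[
[w,v](x)=-w'(x)v(x)=\frac{x^2}{1-x^2}\,w'(x)s(x).
\]
So \eqref{A3} says that $[w,v]>0$ at the zeros of $w$ in $\D$. By
Lemma~\ref{min} this is equivalent to $[w,v]>0$ at the zeros of $v$ in $\D$.
At those points $[w,v]=[u,v]$. By Lemma~\ref{min} again, \eqref{A3} is
equivalent to $[u,v]>0$ in $\D$. Thus \eqref{A1}--\eqref{A3} hold exactly when
$(u,v)\in\cH$, and Lemma~\ref{strip} gives the first assertion.

If $q=0$, then $s=0$. Otherwise let $q_k$ be the last nonzero entry. We check
that $\deg u=k$. For $k\le2$ this follows from
$a_1u=1-b_1z+(1-a_1^2)z^2$. For $k\ge3$ it follows by induction from
\eqref{step}, since $\deg\hat v\le\deg\hat u$ by \eqref{deg}. Now \eqref{ws}
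and \eqref{deg} give $\deg s=k-1$. Next, \eqref{ws} and \eqref{step} give
\[
s=(z-b_1)f-g=\bigl((1-a_1^2)z-b_1\bigr)f+O(z^2)\qquad\text{as }z\to0,
\]
with $f(0)>0$. Hence $s(0)\ne0$ exactly when $q_1\ne0$, and $s$ has a simple
zero at $0$ exactly when $q_1=0\ne q_2$. Since $m+\nu=2p-\tau-1$, the second
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $w$ be a real polynomial with $w(0)>0$ whose zeros in $\D$ are real and
simple. Counting sign changes from the origin, we find
\[
(-1)^jz_jw'(z_j)>0,\qquad (-1)^{n_\pm}w(\pm1)\ge0 .
\]
If $f$ is a real polynomial with $f\wt f=w\wt w+\eta^2$, then
$|f(\pm1)|=|w(\pm1)|$. So the pair $(w,f)$ satisfies \eqref{A2} and \eqref{A3}
if and only if $f$ satisfies \eqref{signs}. By Proposition~\ref{P}, the map
$q\mapsto(w,s)$ is a bijection of $\gX_\nu^\tau$ onto the set $\cA$ of pairs
$(w,f)$ in which $w$ is as above and $f$ is a real solution of
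$f\wt f=w\wt w+\eta^2$ satisfying \eqref{form} and \eqref{signs}.

If $(w,f)\in\cA$, then $(f,E_N)\in\cS_\nu^\tau$. Conversely, let
$(f,K)\in\cS_\nu^\tau$. The function $G=f\wt f-\eta^2$ equals
$|f|^2+|\eta|^2$ on $\T$. By Lemma~\ref{FR} below, there is exactly one $w$
with $(w,f)\in\cA$ and $E_N=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $(w,f)\in\cA$, then $w$ satisfies i) and ii) of Definition W. For a fixed
$w$ with these two properties, the polynomials $f$ with $(w,f)\in\cA$ are the
$f_\sigma$, $\sigma\in\Xi_w$, each occurring once. Hence $q\mapsto(w,\sigma)$
is a bijection of $\gX_\nu^\tau$ onto the pairs in which $w$ satisfies i), ii)
and $\sigma\in\Xi_w$. By Lemma~\ref{range} below, the polynomials $w$ that
occur are exactly those in $\cW_\nu^\tau$. This proves the first part, and
fixing $w$ gives the second.
\end{proof}

\noindent{\bf Remark.} The proof contains a reconstruction algorithm. Find the
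missing one of $w,s$ by factorization, and compute $(u,v)$ from \eqref{inv}.
With $f,g$ as in \eqref{back},
\[
b_1=\frac{f'(0)-u'(0)}{f(0)},\qquad a_1^2=\frac{g'(0)}{f(0)} .
\]
Replace $(u,v)$ by $(a_1f,g/a_1)$ and repeat. After $p$ steps the pair is
$(1,z)$.

\section{Factorization and zeros of the polynomials $s,w$}

It remains to prove two facts about polynomials. We use the Fej\'er--Riesz
theorem in the following form \cite[Theorem 1.2.2]{Sz}. \emph{If
$G\not\equiv0$ is a real polynomial in $\lambda$ and $G\ge0$ on $\T$, then
there is exactly one real polynomial $g_0$ with $g_0\wt g_0=G$, $g_0(0)>0$ and
no zeros in $\D$.}

\begin{lemma}\label{FR}
Let $G$ be as above, and let $Z\subset(-1,1)\setminus\{0\}$ be a set of zeros
of $G$. There is exactly one real polynomial $g$ with $g\wt g=G$ and $g(0)>0$
whose zeros in $\D$ are simple and form the set $Z$. Its degree is the degree
of $G$ in $\lambda$.
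\end{lemma}

\begin{proof}
Put $B=\prod_{t\in Z}\frac{|t|}{t}\,\frac{t-z}{1-tz}$, so that $B\wt B=1$ and
$B(0)>0$. For $t\in Z$ we have $g_0(t)\ne0$, and so $g_0(1/t)=0$. Thus
$g=Bg_0$ is a polynomial with the required properties. For any such $g$, the
polynomial $g/B$ has the properties that determine $g_0$, which gives
uniqueness. The degree is found from $g\wt g=G$ as $z\to\infty$.
\end{proof}

\begin{lemma}\label{range}
Let $w$ satisfy {\rm i)} and {\rm ii)} of Definition W. Then
$\Xi_w\ne\emptyset$ if and only if {\rm iii)} holds.
\end{lemma}

\begin{proof}
We ask whether \eqref{signs} holds for some $f=z^\nu h$, where $h$ is a real
polynomial with $h(0)\ne0$ and $h\wt h=F$. Any such $h$ has degree $m$, and
$h(z_j)\ne0$ because $F(z_j)=\eta^2(z_j)>0$. The conditions \eqref{signs} at
the two points $x_\pm$ read $\pm(-1)^{\kappa_\pm}f(x_\pm)\ge0$. One of $f,-f$
satisfies both of them if and only if
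\begin{equation}\label{centre}
(-1)^{\nu+\kappa_++\kappa_-}\,h(x_-)h(x_+)\le0 .
\end{equation}
If \eqref{signs} holds, then $h$ has opposite signs at the ends of each gap
and satisfies \eqref{centre}. Every zero of $h$ is a zero of $F$, so iii)
follows.

Conversely, assume iii). Let $Z$ contain one zero of $F$ from each gap. If
$\nu+\kappa_++\kappa_-$ is even and $F(x_-)F(x_+)\ne0$, add one zero of $F$
from $(x_-,x_+)$. Let $h$ be given by Lemma~\ref{FR} for $F$ and $Z$. If $F$
vanishes at $x_+$ or $x_-$, then this point is $\pm1$, where $h^2=F$, and
\eqref{centre} holds. Otherwise \eqref{centre} holds by the choice of the
number of zeros of $h$ in $(x_-,x_+)$. Choose $f=\pm z^\nu h$ so that
\eqref{signs} holds at $x_\pm$. In $(-1,1)\setminus(x_-,x_+)$ the polynomial
$f$ has one simple zero in each gap and no other zeros. This gives the
remaining conditions in \eqref{signs}.
\end{proof}

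\noindent{\bf Remark.} Let $w\in\cW_\nu^\tau$ and $\sigma\in\Xi_w$. Each of
$f_\sigma$ and $\wt f_\sigma$ has an odd number of zeros in every gap, so $F$
has an even number $\ge2$ of zeros there. If $n_\pm\ne0$, then $f_\sigma$ has
the same sign at $z_{n_\pm}$ and $z_{n_\pm}^{-1}$. So it has an even number of
zeros between these points, and $F$ has twice as many. These are the other
zero counts in Definition W of \cite{K}.

\medskip\noindent{\bf Example 1.} Let $p=2$, $a_1=3$, $a_2=\frac12$, $b_1=1$,
$b_2=0$. Then $q\in\gX_0^0$, $m=3$, and \eqref{step} gives
\[
w=(1-z)\bigl(\tfrac23+\tfrac12z^2\bigr)-6z^2,\qquad
s=(z-1)\bigl(\tfrac23+\tfrac12z^2\bigr)-6z .
\]
Since $w(0)>0>w(\pm1)$ and $w$ is a cubic, $n_\pm=\pm1$. Hence
$(-1)^{n_-}s(-1)=-\frac{11}3<0$, contrary to Definition S as printed in
\cite{K}. Further, $F$ is positive at $z_{\pm1}$ and has a pole of order $3$
at $0$. So it has an odd number of zeros in $(z_{-1},z_1)$, contrary to
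Definition W as printed there. Thus both definitions have to be changed.

\medskip\noindent{\bf Example 2.} Let $p=3$, $m=4$ and $w=3+z^4$. Conditions
i) and ii) hold with $N=0$, and $F>0$ on $\R\setminus\{0\}$. By
Theorem~\ref{T2}, this $w$ comes from some $q\in\gX_1^0$ but from no
$q\in\gX_0^1$. So the condition on $[x_-,x_+]$ in iii) cannot be omitted.

\begin{thebibliography}{DKS}
\footnotesize

\bibitem[B]{B} M. Bledsoe, Stability of the inverse resonance problem for
Jacobi operators, arXiv:1205.5321.

\bibitem[DKS]{DKS} D. Damanik, R. Killip, B. Simon, Necessary and sufficient
conditions in the spectral theory of Jacobi matrices and Schr\"odinger
operators, arXiv:math/0309206.

\bibitem[DS]{DS} D. Damanik, B. Simon, Jost functions and Jost solutions for
Jacobi matrices, II. Decay and analyticity, Int. Math. Res. Not. 2006,
Art. ID 19396.

\bibitem[GC]{GC} J. S. Geronimo, K. M. Case, Scattering theory and polynomials
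orthogonal on the real line, Trans. Amer. Math. Soc. 258 (1980), 467--494.

\bibitem[GI]{GI} J. S. Geronimo, P. Iliev, Bernstein--Szeg\H{o} measures,
Banach algebras, and scattering theory, Trans. Amer. Math. Soc. 369 (2017),
5581--5600.

\bibitem[IK]{IK} A. Iantchenko, E. Korotyaev, Periodic Jacobi operator with
finitely supported perturbations: the inverse resonance problem,
arXiv:1105.3397.

\bibitem[K]{K} E. Korotyaev, Inverse resonance scattering for Jacobi
operators, arXiv:0808.2805. Our theorem numbers and corrections refer to this
preprint.

\bibitem[KL]{KL} E. Korotyaev, E. Leonova, Inverse problems for Jacobi
operators with finitely supported perturbations, arXiv:2206.06242.

\bibitem[Ko]{Ko} R. Kozhan, Spectral and resonance problem for perturbations
of periodic Jacobi operators, arXiv:1211.4274.

\bibitem[Sz]{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math.
Soc. Colloq. Publ. 23, AMS, Providence, RI, 1975.

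\bibitem[TT]{TT} T. Tao, C. Thiele, Nonlinear Fourier analysis,
arXiv:1201.5129.

\bibitem[Te]{Te} G. Teschl, Jacobi Operators and Completely Integrable
Nonlinear Lattices, Math. Surveys Monogr. 72, AMS, Providence, RI, 2000.

\end{thebibliography}
\end{document}
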